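\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[svgnames]{xcolor}
\usepackage[colorlinks,linkcolor=FireBrick,citecolor=RoyalBlue,urlcolor=RoyalBlue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\he}{\mathbf e}
\newcommand{\tf}{\mathbf f}
\newcommand{\tg}{\mathbf g}

\title[A short proof of the second eigenvalue lower bound]{A short proof of the second eigenvalue lower bound for the directed configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

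\begin{document}

\begin{abstract}
Bordenave and Zhu recently obtained a sharp lower bound on the modulus of the second eigenvalue of the random walk on a directed configuration model. We give a short proof of their theorem, under weaker assumptions and with a polynomially small error term. In place of traces of large powers, we study one coefficient of the characteristic polynomial and show that it is rarely close to zero. The proof involves no path counting and no tangles. Its only moment computation is a second moment, which follows from Schur's orthogonality relations.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Motivation from random matrix theory}
The norm of a power of a non-normal matrix $B$ bounds its spectral radius from above, but says little in the other direction. For a lower bound, one needs a statistic that must be small when all eigenvalues are small, and a proof that this statistic is unlikely to be small.

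Bordenave and Zhu \cite{BZ} used the statistic $\tr B^t$, with $t$ much larger than the logarithm of the dimension, and proved a central limit theorem for it on sparse random digraphs. At such lengths, rare dense subgraphs called tangles make the second moment of the normalized trace diverge. Their proof therefore modifies the trace by the tangle-free decomposition of \cite{Bor,Cos}, and then computes all moments of the modified trace by encoding families of paths.

We keep their guiding principle and change the statistic to a coefficient of $\det(I-zB)$. Unlike the trace of a power, such a coefficient is affine along every rank-one perturbation of $B$. As a result, a single second moment bound controls both the coefficient and its response to a rewiring of the graph. This turns out to be all the information we need.

\subsection*{Model and notation}
We use the setting of \cite{BZ}. Each vertex $i\in[n]$ carries a set $E^+(i)$ of $d_i^+\ge1$ outgoing half-edges, the \emph{heads}, and a set $E^-(i)$ of $d_i^-\ge0$ incoming half-edges, the \emph{tails}. There are $N=\sum_id_i^+=\sum_id_i^-$ half-edges of each kind. A uniform bijection $\sigma$ from heads to tails defines a random directed multigraph. The simple random walk on it has transition matrix
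\[
 P(i,j)=\frac{\#\{\he\in E^+(i):\sigma(\he)\in E^-(j)\}}{d_i^+}.
\]
Let $\lambda_1=1,\lambda_2,\ldots,\lambda_n$ be the eigenvalues of $P$, listed with multiplicity in order of non-increasing modulus. The relevant parameters of the degree sequence are
\[
 \Delta=\max_i\{d_i^+,d_i^-\},\qquad
 \rho=\Big(\frac1N\sum_{i=1}^n\frac{d_i^-}{d_i^+}\Big)^{1/2},\qquad
 \beta_3=\frac1N\sum_{i=1}^n\frac{d_i^-}{(d_i^+)^2}.
\]
Since $\rho^2$ is an average of the numbers $1/d_i^+$, we have $\Delta^{-1/2}\le\rho\le1$.

\subsection*{Main results}
Our only assumption, which is one of those made in \cite{BZ}, is that
\begin{equation}\label{eq:theta}
 \beta_3\le e^{-\theta}\rho^3\qquad\text{for some }\theta\in(0,1].
\end{equation}
The restriction $\theta\le1$ is harmless, because $\theta$ can always be decreased. Note that \eqref{eq:theta} forces $\Delta\ge2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, under \eqref{eq:theta}, for all $n\ge3$ and $\varepsilon\in(0,1)$,
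\[
 \Pp\{|\lambda_2|\le(1-\varepsilon)\rho\}
 \le\Big(\frac{\Delta\log n}{\theta\varepsilon}\Big)^{C}n^{-1/16}.
\]
In particular, there is an absolute constant $c>0$ such that $\Pp\{|\lambda_2|\ge(1-n^{-c})\rho\}\to1$ whenever $\Delta\le n^c$ and $\theta\ge n^{-c}$.
\end{theorem}

\begin{remark}[The theorem of Bordenave and Zhu]
Let $\delta=\min_id_i^+$. Theorem~1.1 of \cite{BZ} states that $\Pp\{|\lambda_2|\ge(1-\varepsilon_n)\rho\}\to1$ if $\delta\ge2$, $\delta\rho\ge1$, $\beta_3\le e^{-\theta}\rho^3$, and
\[
 \log\Delta=o\Big(\frac{\log n}{\log\log n}\Big),\qquad
 \theta\ge\frac{\sqrt{\log\Delta}}{(\log n)^{1+o(1)}},\qquad
 1\gg\varepsilon_n\gg\log\Delta\,\frac{\log\log n}{\log n}.
\]
In this regime $\Delta$, $1/\theta$ and $1/\varepsilon_n$ are at most $n^{o(1)}$. Theorem~\ref{thm:main} therefore gives their statement in full, with failure probability at most $n^{-1/16+o(1)}$.
\end{remark}

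\begin{remark}[Sharpness]
Suppose that the degrees are bounded and that all in- and out-degrees are at least $\underline\delta\ge2$. Coste \cite{Cos} showed that $|\lambda_2|\le\max\{\rho,1/\underline\delta\}+o(1)$ with high probability. So $\rho$ is the correct value in this setting when $\underline\delta\rho\ge1$. We have not tried to optimize the exponents in Theorem~\ref{thm:main}.
\end{remark}

We deduce Theorem~\ref{thm:main} from a small ball estimate for the real coefficients $c_j$ defined by
\begin{equation}\label{eq:F}
 F(z)=\prod_{i=2}^n\Big(1-\frac{\lambda_i}{\rho}z\Big)=\sum_{j\ge0}c_jz^j.
\end{equation}

\begin{theorem}\label{thm:ball}
Assume \eqref{eq:theta}. Then $\E c_j^2\le1$ for all $j$. Moreover, there is an absolute constant $C$ such that, for every integer $k\ge1+\theta^{-1}\log N$,
\begin{equation}\label{eq:ball}
 \Pp\big\{|c_k|\le\tfrac12N^{-1/16}\big\}\le(k\Delta)^CN^{-1/16}.
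\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:ball}]
We may assume $\Delta\le n$, since otherwise the bound exceeds one. Then $n\le N\le n^2$. Put
\[
 L=\log n,\qquad s=\frac{\varepsilon}{2L},\qquad
 k=\Big\lceil\frac{12L}{s^2}+\frac{2L}{\theta}\Big\rceil\ge1+\frac{\log N}{\theta}.
\]
We claim that $|c_k|\le1/n$ whenever $|\lambda_2|\le(1-\varepsilon)\rho$ and $\sum_j|c_j|\le n^2$.

By the first condition, $\log F(z)=\sum_{t\ge1}b_tz^t$ for $|z|<e^{\varepsilon}$, where $b_t=-t^{-1}\sum_{i\ge2}(\lambda_i/\rho)^t$ satisfies $|b_t|\le ne^{-\varepsilon t}$. By the second, the function $2L-\log|F|$ is non-negative on the unit circle. Its mean is $2L$ and its $t$-th Fourier coefficient is $-b_t/2$, so $|b_t|\le4L$ (this is Carath\'eodory's inequality). Combining the two bounds,
\[
 |b_t|\le(4L)^{1-1/L}(ne^{-\varepsilon t})^{1/L}\le11Le^{-2st}.
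\]
Hence $|\log F|\le11L/s$ on the circle $|z|=e^s$. Cauchy's estimate gives
\[
 |c_k|\le e^{11L/s-ks}\le e^{-L/s}\le1/n,
\]
as claimed.

The polynomial $F$ has at most $n$ non-zero coefficients, so $\E\sum_j|c_j|\le n$. The second condition thus fails with probability at most $1/n$. Since $1/n\le\frac12N^{-1/16}$, we obtain from \eqref{eq:ball}
\[
 \Pp\{|\lambda_2|\le(1-\varepsilon)\rho\}\le n^{-1}+(k\Delta)^Cn^{-1/16}.
\]
Finally, $k\Delta$ is bounded by a fixed power of $\Delta L/(\theta\varepsilon)$, a quantity which is at least $2$.
\end{proof}

\subsection*{Proof overview}
The polynomial $F$ is the determinant of $I-zAS$ on the space of vectors with zero sum, where $A$ is deterministic and $S$ is the permutation matrix of $\sigma$. We estimate the gradient $G_k$ of $c_k$ with respect to $A$ in two ways, on the event that $c_k$ is small.

First, a random transposition of two tails multiplies $c_k$ by $1-2k/N$ on average. By a standard exchangeable pair argument, a truncated square of the gradient has a small integral over this event (Lemma~\ref{lem:upper}).

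Second, the vector $G_{j+1}v$ is obtained from $G_jv$ by applying $SA$, up to a source term. The matrix $A$ adds up the coordinates at the tails of each vertex. These coordinates behave like independent centered samples (Lemma~\ref{lem:decouple}), so their squares add, and the normalization by $\rho$ preserves the sum of squares. Condition \eqref{eq:theta} says that individual coordinates shrink in the process, so the truncation does no harm. The same integral is therefore bounded below in terms of the probability of the event (Lemma~\ref{lem:lower}). Comparing the two estimates gives \eqref{eq:ball}.

\subsection*{Relations to previous works}
We use no result from \cite{BZ}. In particular, we neither use nor reprove their central limit theorem, which has its own interest.

Second moments of the coefficients of $\det(I-zB)$ were used to prove \emph{upper} bounds on the spectral radius by Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}. This was extended to sparse matrices in \cite{Cos2} and to sums of random permutations in \cite{CLZ}. Averaging characteristic polynomials over permutations by means of exterior powers and orthogonality, as in Lemma~\ref{lem:schur}, is an idea of Hall, Puder and Sawin \cite{HPS}; see also Marcus, Spielman and Srivastava \cite{MSS}. Lemma~\ref{lem:upper} adapts the concentration inequality for exchangeable pairs from Stein's method, as in Shao and Su \cite{SS}. The regression identity behind it reflects the spectral theory of random transpositions \cite{DS}. The recursion in Lemma~\ref{lem:lower} is an approximate form of the smoothing transformation \cite{DL}, which also describes the invariant measure of $P$ \cite{BCS}.

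Other known lower bounds go through a limiting spectral measure. For random regular digraphs of fixed degree, $|\lambda_2|\ge\rho-o(1)$ follows from the oriented Kesten--McKay law of He and Huang \cite{HH}. Their least singular value estimate also treats transpositions as rank-one perturbations. Coste and Zhu \cite{CZ} handle directed Erd\H os--R\'enyi graphs, and McKenzie \cite{McK} handles non-backtracking matrices of undirected graphs. Both rely on the non-degeneracy of a recursion on the limiting tree.

\section{Proof of the small ball estimate}

This section proves Theorem~\ref{thm:ball}. We write $|x|$ for the Euclidean norm of a vector, $\|B\|_{\HS}$ for the Hilbert--Schmidt norm of a linear map, and $\|Z\|_2=(\E Z^2)^{1/2}$ for a real random variable $Z$.

\subsection{The second moment}
Label the heads by $[N]$, and likewise the tails. Let $\one_\tf$ denote a standard basis vector of $\R^N$, and let $S$ be the uniform permutation matrix given by $S\one_\he=\one_{\sigma(\he)}$. Put
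\[
 a_i=\frac1{\rho d_i^+}\in[\Delta^{-1},\Delta],\qquad
 A(\he,\tf)=\begin{cases}a_i&\text{if $\he\in E^+(i)$ and $\tf\in E^-(i)$ for some $i$},\\0&\text{otherwise.}\end{cases}
\]
The operator norm of $A$ is $\max_ia_i(d_i^+d_i^-)^{1/2}\le\Delta$. The squares of its entries sum to $\sum_id_i^+d_i^-a_i^2=N$.

We have $A=K_+K_-$, where $K_+(\he,i)=a_i\one_{\{\he\in E^+(i)\}}$ and $K_-(i,\tf)=\one_{\{\tf\in E^-(i)\}}$. Since $K_-SK_+=P^\top/\rho$, it follows that $\det(I-zAS)=\det(I-zP/\rho)$. Every column of $A$ sums to $1/\rho$. Hence $A$ and $S$ preserve the space
\[
 V=\{x\in\R^N:\langle\one,x\rangle=0\},\qquad m=\dim V=N-1,
\]
and $AS$ acts on $\R^N/V$ as multiplication by $1/\rho$.

\emph{From now on, determinants, adjugates, traces and Hilbert--Schmidt norms are those of linear maps on $V$.} For such a map $B$, let $c_j(B)$ be the coefficient of $z^j$ in $\det(I-zB)$. With this convention,
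\begin{equation}\label{eq:A}
 F(z)=\det(I-zAS),\qquad c_j=c_j(AS),\qquad
 \|A\|_{\HS}^2=N-\frac{|A\one|^2}{N}\le m.
\end{equation}
The last inequality holds because $|A\one|^2\ge\langle\one,A\one\rangle^2/N=N/\rho^2\ge N$.

\begin{lemma}[Second moment]\label{lem:schur}
For every deterministic linear map $B$ on $V$ and every $j\ge0$,
\[
 \E\,c_j(BS)^2\le\big(\|B\|_{\HS}^2/m\big)^j.
\]
\end{lemma}

\begin{proof}
We may assume $1\le j\le m$. In terms of exterior powers, $c_j(BS)=(-1)^j\tr(\Lambda^jB\,\Lambda^jS)$. The space $V$ is the standard representation of the symmetric group, and its exterior powers are irreducible over $\mathbb C$ \cite[Proposition 3.12]{FH}. By Schur's orthogonality relations \cite[Section 2.2]{Ser}, the entries of $\Lambda^jS$ in an orthonormal basis are therefore orthogonal in $L^2(\Pp)$, each with second moment $\binom mj^{-1}$. If $s_1,\ldots,s_m$ are the singular values of $B$, we get
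\[
 \E\,c_j(BS)^2=\binom mj^{-1}\|\Lambda^jB\|_{\HS}^2
 =\binom mj^{-1}\sum_{|J|=j}\prod_{l\in J}s_l^2
 \le\Big(\frac1m\sum_{l=1}^ms_l^2\Big)^j,
\]
where the last step is Maclaurin's inequality.
\end{proof}

By \eqref{eq:A}, this proves $\E c_j^2\le1$. It remains to prove \eqref{eq:ball}. Fix $k\ge1+\theta^{-1}\log N$, so that $k\ge2$. We may assume $k\Delta\le N^{1/16}$, since otherwise \eqref{eq:ball} is trivial. Set
\begin{equation}\label{eq:param}
 \eta=N^{-1/16},\qquad U=\eta^{-2},\qquad M=\lceil\eta^{-4}\rceil.
\end{equation}
The letter $\kappa$ stands for a factor $(k\Delta)^C$, where the absolute constant $C$ may change at each occurrence. Our goal is to show that $\Pp\{|c_k|\le\eta/2\}\le\kappa\eta$.

\subsection{The gradient and its stability}
Define linear maps $G_j=G_j(S)$ on $V$ by
\[
 \sum_{j\ge1}G_jz^j=zS\adj(I-zAS).
\]
For $v\in V$ and $w\in\R^N$, we view $vw^\top$ as the map $x\mapsto\langle w,x\rangle v$ on $V$. Then, for $j\ge1$,
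\begin{gather}
 c_j\big((A-vw^\top)S\big)-c_j(AS)=\langle w,G_jv\rangle,\label{eq:grad}\\
 \tr(G_jA)=-jc_j,\label{eq:euler}\\
 G_1=S,\qquad G_{j+1}=S(AG_j+c_jI).\label{eq:rec}
\end{gather}
These are obtained by comparing coefficients in three classical identities for $H=I-zAS$. The first is $\det(H+zvw^\top S)=\det H+z\langle w,S\adj(H)v\rangle$. The second is Jacobi's formula $F'(z)=-\tr(\adj(H)AS)$. The third is $H\adj(H)=F(z)I$, and \eqref{eq:rec} is the Faddeev--LeVerrier recursion.

The next lemma says that rewiring a few edges barely changes $c_k$, and essentially just permutes the coordinates of $G_jv$.

\begin{lemma}[Stability]\label{lem:stable}
Let $1\le j\le k$. Let $v\in V$ and $w\in\R^N$ be deterministic, and let $\Pi$ be the matrix of a deterministic product of at most $\Delta$ transpositions. Then
\begin{align}
 \|\langle w,G_jv\rangle\|_2&\le\kappa|v||w|/\sqrt N,\label{eq:size}\\
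 \|c_j(A\Pi S)-c_j(AS)\|_2&\le\kappa/\sqrt N,\label{eq:stable-c}\\
 \|\langle\Pi w,G_j(\Pi S)v\rangle-\langle w,G_j(S)v\rangle\|_2&\le\kappa|v||w|/N.\label{eq:stable-G}
\end{align}
\end{lemma}

\begin{proof}
Let $X,Y$ be deterministic maps on $V$ of rank one. A determinant is affine along a rank-one direction, so
\[
 p(s,t):=c_j\big((A+sX+tY)S\big)=c_j+s\,p_X+t\,p_Y+st\,p_{XY}
\]
for some random coefficients $p_X,p_Y,p_{XY}$. Consider the four points $(s,t)$ with $|s|\,\|X\|_{\HS}=|t|\,\|Y\|_{\HS}=\sqrt m/k$. At each of them, Lemma~\ref{lem:schur} and \eqref{eq:A} give $\|p(s,t)\|_2\le(1+2/k)^j\le e^2$. Each of the four terms of $p$ is a signed average of these four values. Hence
\begin{equation}\label{eq:p}
 \|p_X\|_2\le\frac{e^2k\|X\|_{\HS}}{\sqrt m},\qquad
 \|p_Y\|_2\le\frac{e^2k\|Y\|_{\HS}}{\sqrt m},\qquad
 \|p_{XY}\|_2\le\frac{e^2k^2\|X\|_{\HS}\|Y\|_{\HS}}{m}.
\end{equation}
These bounds remain true if $X$ or $Y$ is zero.

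Take $X=-vw^\top$, so that $\|X\|_{\HS}\le|v||w|$. By \eqref{eq:grad}, $p_X=\langle w,G_jv\rangle$, which proves \eqref{eq:size}. Next let $\Pi$ be a single transposition and take $Y=A(\Pi-I)$. This map has rank at most one, and $\|Y\|_{\HS}\le2\Delta$. The difference in \eqref{eq:stable-c} equals $p_Y$. Since $(A-v(\Pi w)^\top)\Pi=A+X+Y$, identity \eqref{eq:grad} at $\Pi S$ gives
\[
 \langle\Pi w,G_j(\Pi S)v\rangle=p(1,1)-p(0,1)=p_X+p_{XY}.
\]
So the difference in \eqref{eq:stable-G} equals $p_{XY}$, and both bounds follow from \eqref{eq:p}. For general $\Pi$, apply the transpositions one at a time and use the triangle inequality. Each step preserves the law of $S$ and the norm of $w$.
\end{proof}

\subsection{A truncated square}
We measure the size of a number $x$ and of a vector $y\in\R^N$ by
\[
 \psi_u(x)=\frac{x^2}{1+u|x|},\qquad \Psi_u(y)=\sum_{\tf=1}^N\psi_u(y(\tf)),\qquad u>0.
\]
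The function $\psi_u(x)$ is convex and non-increasing in $u$. It is even and convex in $x$, with $\psi_u''(x)=2(1+u|x|)^{-3}$. It also satisfies
\begin{equation}\label{eq:psi}
 \psi_u(x)\le\min\{x^2,|x|/u\},\qquad \psi_u(ax)=a^2\psi_{au}(x)\quad(a>0).
\end{equation}

\begin{lemma}[Approximate additivity]\label{lem:psi}
Let $u>0$.
\begin{enumerate}
\item For all real $x,y$, we have $|\psi_u(x)-\psi_u(y)|\le|x^2-y^2|$.
\item If $\xi_1,\ldots,\xi_r$ are independent uniform signs and $y\in\R^r$, then $\E\psi_u(\sum_l\xi_ly_l)\le\sum_l\psi_u(y_l)$.
\item If $Y_1,\ldots,Y_r$ are independent and centered, and $s^2=\sum_l\E Y_l^2<\infty$ with $s\ge0$, then
\[
 \E\psi_u\Big(\sum_lY_l\Big)\ge\sum_l\E\psi_u(Y_l)-3us^3.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative of $t\mapsto\psi_u(\sqrt t)$ is the average of $\psi_u''/2$ over $[0,\sqrt t]$. It lies in $[0,1]$, which gives (1). It is also decreasing, so this function is concave. By Jensen's inequality,
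\[
 \E\psi_u\Big(\sum_l\xi_ly_l\Big)\le\psi_u(|y|)=\sum_l\frac{y_l^2}{1+u|y|}\le\sum_l\psi_u(y_l),
\]
which is (2). For (3), note that $\psi_u''$ is $6u$-Lipschitz. Taylor's formula for $y\mapsto\psi_u(x+y)-\psi_u(y)$ at $y=0$ gives
\[
 \psi_u(x+y)-\psi_u(y)\ge\psi_u(x)+y\psi_u'(x)-3u|x|y^2.
\]
Put $x=Y_1+\cdots+Y_{l-1}$ and $y=Y_l$. Take expectations, use $\E|x|\le s$, and sum over $l$.
\end{proof}

\subsection{Upper bound on the gradient}
For an ordered pair of tails $\tau=(\tf,\tf')$, let
\[
 w_\tau=\one_\tf-\one_{\tf'},\qquad D_\tau=\langle w_\tau,G_kAw_\tau\rangle.
\]
The matrix $T_\tau=I-w_\tau w_\tau^\top$ exchanges $\tf$ and $\tf'$. By \eqref{eq:grad}, $D_\tau=c_k(AT_\tau S)-c_k(AS)$.

\begin{lemma}[Exchangeable pair]\label{lem:upper}
We have
\[
 \frac1{N^2}\sum_\tau\E\big[\one_{\{|c_k|\le\eta\}}\psi_U(D_\tau)\big]\le\frac{8k\eta}N.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be uniform among the $N^2$ pairs and independent of $S$. Put $W=c_k$ and $W'=W+D_\tau$. The pair $(W,W')$ is exchangeable, because $(S,T_\tau S)$ is. The matrix $\E w_\tau w_\tau^\top$ is $2/N$ times the orthogonal projection onto $V$, so \eqref{eq:euler} gives
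\[
 \E[D_\tau\mid S]=\frac2N\tr(G_kA)=-\frac{2k}NW.
\]
Let $\chi(x)$ be the point of $[-2\eta,2\eta]$ closest to $x$. By exchangeability and $\E|W|\le1$,
\[
 \E\big[D_\tau(\chi(W')-\chi(W))\big]=-2\,\E[D_\tau\chi(W)]=\frac{4k}N\E[W\chi(W)]\le\frac{8k\eta}N.
\]
The integrand on the left is non-negative, since $\chi$ is non-decreasing. When $|W|\le\eta$, it is at least $\min\{D_\tau^2,\eta|D_\tau|\}$. This is at least $\psi_U(D_\tau)$, by \eqref{eq:psi} and $1/U\le\eta$.
\end{proof}

\subsection{Lower bound on the gradient}
We first replace the event $\{|c_k|\le\eta\}$ by weights that are stable under rewiring. For a deterministic $v\in V\setminus\{0\}$, define
\[
 \phi=\Big(1-\frac{|c_k|}\eta\Big)_+,\qquad
 R_v=\frac1{|v|}\sum_{j=1}^k|G_jv|,\qquad
 \phi_v=(\phi-\eta R_v)_+.
\]
Then $0\le\phi_v\le\phi\le\one_{\{|c_k|\le\eta\}}$. Square \eqref{eq:size} and \eqref{eq:stable-G}, and sum over the $N$ basis vectors $w=\one_\tf$. For $\Pi$ as in Lemma~\ref{lem:stable}, this gives $\|R_v\|_2\le\kappa$ and $\|R_v(\Pi S)-R_v(S)\|_2\le\kappa/\sqrt N$. Together with \eqref{eq:stable-c}, we obtain
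\begin{equation}\label{eq:stable-phi}
 \|\Phi(\Pi S)-\Phi(S)\|_2\le\frac{\kappa}{\eta\sqrt N}\qquad\text{for }\Phi\in\{\phi,\phi_v\}.
\end{equation}
Moreover, $\phi_v\ge1/4$ when $|c_k|\le\eta/2$ and $\eta R_v\le1/4$. By Markov's inequality,
\begin{equation}\label{eq:prob-phi}
 \Pp\{|c_k|\le\eta/2\}\le4\,\E\phi_v+\kappa\eta.
\end{equation}

Under these weights, prescribed coordinates of $G_jv$ can be traded for random ones.

\begin{lemma}[Decoupling]\label{lem:decouple}
Fix $v\in V\setminus\{0\}$, $\Phi\in\{\phi,\phi_v\}$, $u>0$ and $1\le j\le k$, and put $x=G_jv$. Fix distinct tails $\tf_1,\ldots,\tf_r$ with $r\le\Delta$, and numbers $\alpha_1,\ldots,\alpha_r\in[-\Delta,\Delta]$. Let $\tg_1,\ldots,\tg_r$ be independent uniform tails, independent of $S$. Then
\[
 \Big|\E\Big[\Phi\,\psi_u\Big(\sum_l\alpha_lx(\tf_l)\Big)\Big]
 -\E\Big[\Phi\,\psi_u\Big(\sum_l\alpha_lx(\tg_l)\Big)\Big]\Big|
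 \le\frac\kappa N\Big(\frac{|v|^2}{\sqrt N}+\frac{|v|}{\eta u}\Big).
\]
\end{lemma}

\begin{proof}
Condition on $\tg_1,\ldots,\tg_r$. By \eqref{eq:size} and \eqref{eq:psi}, both expectations are then at most $\kappa|v|^2/N$. The event that two of the $\tg_l$ coincide has probability at most $\Delta^2/N$, so it contributes at most $\kappa|v|^2/N^2$.

Suppose that the $\tg_l$ are distinct. Choose a product $\Pi$ of at most $r$ transpositions that sends $\tg_l$ to $\tf_l$ for every $l$. Put
\[
 w=\sum_l\alpha_l\one_{\tg_l},\qquad Z=\langle w,G_j(S)v\rangle,\qquad Z'=\langle\Pi w,G_j(\Pi S)v\rangle.
\]
The second expectation is $\E[\Phi(S)\psi_u(Z)]$. The first is $\E[\Phi(\Pi S)\psi_u(Z')]$, because $\Pi S$ has the law of $S$. By Lemma~\ref{lem:psi}(1) and \eqref{eq:psi},
\[
 |\Phi(\Pi S)\psi_u(Z')-\Phi(S)\psi_u(Z)|
 \le|Z'-Z|\,|Z'+Z|+|\Phi(\Pi S)-\Phi(S)|\,\frac{|Z|}u.
\]
Lemma~\ref{lem:stable} gives $\|Z\|_2,\|Z'\|_2\le\kappa|v|/\sqrt N$ and $\|Z'-Z\|_2\le\kappa|v|/N$. The Cauchy--Schwarz inequality and \eqref{eq:stable-phi} finish the proof.
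\end{proof}

We can now follow the recursion \eqref{eq:rec} from $G_1$ to $G_k$, lowering the truncation level from $1$ to $1/U$ along the way. This is where \eqref{eq:theta} enters.

\begin{lemma}[Propagation]\label{lem:lower}
Let $v\in V\setminus\{0\}$ be deterministic, with at most $2\Delta M$ non-zero coordinates, each of modulus at most $\Delta$. Then
\[
 \E[\phi_v\Psi_U(G_kv)]\ge\Psi_1(v)\,\E\phi_v-\kappa\eta M.
\]
\end{lemma}

\begin{proof}
For $1\le j\le k$, set
\[
 u_j=U^{(j-1)/(k-1)},\qquad h_j=\E[\phi_v\Psi_{u_j}(G_jv)].
\]
The left-hand side in the lemma is $h_k$, and $h_1=\Psi_1(v)\,\E\phi_v$ because $G_1=S$. As $\kappa$ absorbs a factor $k$, it suffices to prove $h_{j+1}\ge h_j-\kappa\eta M$ uniformly in $j<k$. Write $x=G_jv$ and $u=u_{j+1}\in[1,U]$. Note that $|v|^2\le\kappa M$, and that $e^{-\theta}u\le u_j$ because $(k-1)\theta\ge\log N\ge\log U$.

\medskip
\noindent\emph{1. Removing the source term.}
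By \eqref{eq:rec}, $\Psi_u(G_{j+1}v)=\Psi_u(Ax+c_jv)$. The vectors $Ax+c_jv$ and $Ax$ agree outside the support of $v$, so
\[
 \Psi_u(G_{j+1}v)\ge\Psi_u(Ax)-\sum_{\he:\,v(\he)\ne0}(Ax)(\he)^2.
\]
By \eqref{eq:size} with $w=A^\top\one_\he$, the last sum has mean at most $\kappa M^2/N\le\kappa\eta M$. Writing out $\Psi_u(Ax)$, we get
\[
 h_{j+1}\ge\sum_{i=1}^nd_i^+\,\E\Big[\phi_v\,\psi_u\Big(a_i\sum_{\tf\in E^-(i)}x(\tf)\Big)\Big]-\kappa\eta M.
\]

\medskip
\noindent\emph{2. Splitting the sum at each vertex.}
Use Lemma~\ref{lem:decouple} to replace the tails of $i$ by $d_i^-$ independent uniform tails $\tg_l$. Since $\sum_id_i^+=N$ and $u\ge1$, the total error is at most $\kappa(M/\sqrt N+\sqrt M/\eta)$. By \eqref{eq:param}, this is at most $\kappa\eta M$.

Given $S$, the variables $x(\tg_l)$ are independent, and they are centered because $x\in V$. If $\phi_v>0$, then $|x|\le|v|/\eta$, so their variance is
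\[
 \frac{|x|^2}N\le\frac{\kappa M}{\eta^2N}\le\kappa\eta^{10}.
\]
Apply Lemma~\ref{lem:psi}(3), conditionally on $S$, to the variables $a_ix(\tg_l)$. The total error is at most $\kappa NU\eta^{15}=\kappa\eta^{-3}\le\kappa\eta M$. Therefore
\begin{equation}\label{eq:split}
 h_{j+1}\ge\E\Big[\phi_v\sum_{\tf=1}^N\sum_{i=1}^n\frac{d_i^+d_i^-}N\psi_u\big(a_ix(\tf)\big)\Big]-\kappa\eta M.
\end{equation}

\medskip
\noindent\emph{3. Averaging over the vertices.}
Put $q_i=d_i^+d_i^-a_i^2/N$. By the definition of $\rho$ and by \eqref{eq:theta},
\[
 \sum_iq_i=1,\qquad\sum_iq_ia_i=\frac{\beta_3}{\rho^3}\le e^{-\theta}.
\]
Recall that $\psi_u(y)$ is convex and non-increasing in $u$. For every real $y$, \eqref{eq:psi} and Jensen's inequality give
\[
 \sum_i\frac{d_i^+d_i^-}N\psi_u(a_iy)=\sum_iq_i\psi_{a_iu}(y)\ge\psi_{e^{-\theta}u}(y)\ge\psi_{u_j}(y).
\]
Inserting this in \eqref{eq:split} yields $h_{j+1}\ge h_j-\kappa\eta M$.
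\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}
Call a pair $\tau$ \emph{good} if $\E[\phi\,\psi_U(D_\tau)]\le16k\eta/N$. By Lemma~\ref{lem:upper}, at least half of the $N^2$ pairs are good. Choose good pairs $\tau_1,\ldots,\tau_M$ one after the other, so that their $2M$ tails belong to $2M$ different vertices. This is possible because each step forbids at most $(4M+1)\Delta N$ pairs, which is less than $N^2/2$ since $2\le\Delta\le N^{1/16}$.

Put $v_l=Aw_{\tau_l}\in V$ and $y_l=G_kv_l$. If the tails of $\tau_l$ belong to $i$ and $i'$, then $v_l$ equals $a_i$ on $E^+(i)$, equals $-a_{i'}$ on $E^+(i')$, and vanishes elsewhere. So for any signs $\xi_1,\ldots,\xi_M$, the vector $v=\sum_l\xi_lv_l$ has between $2M$ and $2\Delta M$ non-zero coordinates, with moduli in $[\Delta^{-1},\Delta]$. In particular, $\Psi_1(v)\ge2M\psi_1(1/\Delta)\ge M/\Delta^2$. From \eqref{eq:prob-phi}, Lemma~\ref{lem:lower} and $\phi_v\le\phi$, we get
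\[
 \Pp\{|c_k|\le\eta/2\}\le\frac\kappa M\,\E\Big[\phi\,\Psi_U\Big(\sum_{l=1}^M\xi_ly_l\Big)\Big]+\kappa\eta.
\]
Average over the signs and apply Lemma~\ref{lem:psi}(2) to each coordinate:
\begin{equation}\label{eq:last}
 \Pp\{|c_k|\le\eta/2\}\le\frac\kappa M\sum_{l=1}^M\E[\phi\,\Psi_U(y_l)]+\kappa\eta.
\end{equation}

Let $\tg,\tg'$ be independent uniform tails, independent of $S$. Since $y_l$ has zero sum and $\psi_U$ is convex,
\[
 \E[\phi\,\Psi_U(y_l)]=N\,\E[\phi\,\psi_U(y_l(\tg))]\le N\,\E\big[\phi\,\psi_U\big(y_l(\tg)-y_l(\tg')\big)\big].
\]
Replacing $(\tg,\tg')$ by $\tau_l$ turns the argument of $\psi_U$ into $D_{\tau_l}$. Lemma~\ref{lem:decouple}, applied to the vector $v_l$ of norm at most $\kappa$, therefore gives
\[
 \E[\phi\,\Psi_U(y_l)]\le N\,\E[\phi\,\psi_U(D_{\tau_l})]+\kappa\Big(\frac1{\sqrt N}+\frac1{\eta U}\Big)\le\kappa\eta.
\]
The last step uses \eqref{eq:param} and the fact that $\tau_l$ is good. With \eqref{eq:last}, we conclude that $\Pp\{|c_k|\le\eta/2\}\le\kappa\eta$, which is \eqref{eq:ball}.\qed

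\end{document}
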